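# Non-abelian $J\bar J$-deformation as a Riemann–Hilbert dressing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the renormalized conformal perturbation theory of $J\bar J$-deformations to all orders, for arbitrary local operators on Riemann surfaces of any genus. The left currents may generate any Lie algebra at any level, provided the right currents have regular OPEs among themselves. The deformed correlation functions are undeformed ones, dressed by the solution of a Riemann–Hilbert problem. The accompanying anomaly is evaluated by a non-abelian Riemann bilinear identity. For abelian currents we also obtain a closed formula with arbitrary levels on both sides. We derive the partition functions and the dilatation operator, including operator mixing. For the $SU(2)_k$ model coupled to non-commuting null Wilson lines, we find Jordan blocks and exact three-point functions built from Barnes functions.

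## 1 Introduction

A two-dimensional CFT with holomorphic and anti-holomorphic currents always has marginal operators, namely their products. We study the deformation

$$
\delta S=\frac{\lambda}{\pi}\int d^2z\sum_{i=1}^r J(x_i)\,\bar J_i ,\qquad d^2z=\tfrac i2\,dz\wedge d\bar z, \tag{1.1}
$$

where the $x_i$ belong to the Lie algebra $\mathfrak g$ of left currents. Chaudhuri and Schwartz showed that such a deformation is exactly marginal when the currents on each side are abelian, and that for compact algebras this is necessary [1]. For abelian currents with non-degenerate levels, the deformed operator algebra on the sphere was constructed in [2,3]. The perturbation series of the Gaussian model was summed in [4].

Recently, Liu used the Riemann bilinear identity to rewrite the abelian deformation as a dressing of operators together with a large-cycle term [5]. This gives kernels for the partition functions at every genus. Related kernels follow from topological gauging [6,7]. In [5] the dressing is computed at first order, for operators whose OPEs with the currents have simple poles. For other operators and higher orders, a suitable renormalization is assumed to exist and is checked in free-boson models. Higher poles, operator mixing and non-abelian currents are left open.

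Less is known in the non-abelian case. Borsato and Wulff found non-abelian marginal deformations of non-compact WZW models as Yang–Baxter sigma models [8]. A path integral formulation of Yang–Baxter deformations is given in [7], and a BRST approach is announced in [9]. For the non-conformal Thirring deformations, correlators exact in the coupling are known at large level [10]. We know of no earlier all-order formula for the correlators of a non-abelian conformal deformation.

Our main result is such a formula. Suppose the $\bar J_i$ have regular OPEs among themselves. They then act as a classical connection $\bar{\mathcal A}=\lambda\sum_i x_i\bar J_i$, which a gauge transformation $G$ can remove. We give explicit counterterms and prove that, on any closed Riemann surface and for any local operators,

$$
\langle \mathcal O_1\cdots\mathcal O_N\rangle_\lambda=\Big\langle e^{W}\prod_{I=1}^g e^{Q_I(\chi_I)}\prod_{j=1}^N U_j\mathcal O_j\Big\rangle_0 . \tag{1.2}
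$$

Here $U_j$ is the regular part of $G$ at the $j$-th insertion, $e^{\chi_I}$ is its jump across the $I$-th $A$-cycle, and $Q_I$ is the charge on that cycle. The anomaly $W$ reduces to residues and cycle integrals. The left algebra, its level and the $x_i$ are arbitrary. For abelian $\mathfrak g$ we also remove the condition on the $\bar J_i$, so that every case considered in [5] is covered. These are identities of formal power series in $\lambda$. We prove convergence of (1.2) for primaries on the sphere.

Several ingredients are known. Null directions protect conformal invariance in the chiral null models of [11], by the mechanism that operates here. Removing a chiral gauge field at the cost of a WZW action is due to Polyakov and Wiegmann [12], and $A$-cycle twists were used by Bernard [13]. Regularized WZW actions for logarithmic singularities on the sphere appear in [14]. Our formula for $\partial_\lambda W$ resembles the monodromy derivative of isomonodromic tau functions [15].

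The paper is organized as follows. Section 2 proves the non-abelian bilinear identity, derives (1.2), and then treats self-interacting abelian currents. Section 3 computes partition functions and the spectrum. Section 4 discusses the sphere and solves an $SU(2)_k$ example.

## 2 Perturbation theory as a non-abelian Riemann bilinear identity

Let $\mathfrak g$ be a finite-dimensional complex Lie algebra with an invariant symmetric form $\kappa$, possibly degenerate. The OPEs are

$$
J(x)(z)\,J(y)(w)\sim\frac{\kappa(x,y)}{(z-w)^2}+\frac{J([x,y])(w)}{z-w},\qquad
\bar J_i(\bar z)\bar J_{i'}(\bar w)\sim\frac{\bar\kappa_{ii'}}{(\bar z-\bar w)^2}, \tag{2.1}
$$

and $J\bar J$ is regular. The conventions of [5] correspond to $J=iJ_1$, $\bar J=i\bar J_2$ and $\lambda=-\pi\lambda_{\rm there}$.

Let $X=\mathcal O_1\cdots\mathcal O_N$ be inserted at points $w_j$ of a closed connected surface $\Sigma$ of genus $g$. Each $w_j$ carries a local coordinate $t_j$ on a small disc $D_j$. We regard the currents as one-forms, $J=\sum_n J_nt^{-n-1}dt$ and $\bar J=\sum_n\bar J_n\bar t^{-n-1}d\bar t$.

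We assume the usual Ward identities. Correlators are meromorphic in the positions of the $J$'s and anti-meromorphic in those of the $\bar J$'s. Their poles are given by (2.1) and by the action of the modes on the $\mathcal O_j$. Each operator is annihilated by all sufficiently high modes. We do not assume unitarity or diagonalizable zero modes.

Choose disjoint $A$-cycles that avoid the discs, and set

$$
Q_I(x)=\frac1{2\pi i}\oint_{A_I}J(x),\qquad \bar Q_{i,I}=-\frac1{2\pi i}\oint_{A_I}\bar J_i . \tag{2.2}
$$

Products of these charges are taken on parallel contours. Cutting along the cycles gives a surface $\Sigma'$ with boundary $\sum_I(A_I^+-A_I^-)$. Subscripts $\pm$ denote boundary values.

Group-valued functions below are exponentials of $\mathfrak g$-valued power series in $\lambda$ without constant term. A holomorphic function $U=\exp\sum_{n\ge0}y_nt^n$ acts on an operator as $\exp\sum_n J_n(y_n)$.

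### 2.1 Non-abelian Riemann bilinear identity

We start with the geometry. Let $\bar{\mathcal A}=\lambda\sum_ix_i\bar\nu_i$, where the $\bar\nu_i$ are anti-meromorphic one-forms with poles of any order at the $w_j$ and nowhere else.

**Local solution.** Near one puncture write $\bar{\mathcal A}=\sum_na_n\bar t^{-n-1}d\bar t$. We solve $G_j^{-1}\bar\partial G_j=\bar{\mathcal A}$ by

$$
G_j=|t|^{2b}\,e^{\bar\phi(\bar t)}, \tag{2.3}
$$

where $b=b_j$ is constant and $\bar\phi$ is a Laurent series without constant term. The equation becomes

$$
e^{-\bar\phi}\,\bar\partial e^{\bar\phi}+e^{-\bar\phi}\,b\,e^{\bar\phi}\,\frac{d\bar t}{\bar t}=\bar{\mathcal A}. \tag{2.4}
$$

At order $\lambda^n$, it equates $\bar\partial\bar\phi^{(n)}+b^{(n)}d\bar t/\bar t$ with a known anti-meromorphic form. Hence it has exactly one solution. The first terms are

$$
\bar\phi=-\sum_{n\ne0}\frac{a_n}{n}\bar t^{-n}+O(\lambda^2),\qquad b=a_0+\sum_{n>0}\frac1n[a_{-n},a_n]+O(\lambda^3). \tag{2.5}
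$$

By uniqueness, $b$ is unchanged when $t$ is rescaled. Thus the mode numbers in every monomial of $b$ sum to zero. If the pole is simple, only zero modes survive, and $b=a_0$ exactly. We also have $\partial G_j\,G_j^{-1}=b\,dt/t$.

Let $\rho_\epsilon$ be a smooth function equal to $0$ for $|t_j|<\epsilon/2$ and to $1$ for $|t_j|>\epsilon$. We cut off the local solution and define

$$
G_{j,\epsilon}=\exp(\rho_\epsilon\log G_j),\qquad
\mathcal A_\epsilon=\begin{cases}G_{j,\epsilon}^{-1}\,\bar\partial G_{j,\epsilon}&\text{in }D_j,\\ \bar{\mathcal A}&\text{elsewhere.}\end{cases} \tag{2.6}
$$

The form $\mathcal A_\epsilon$ is smooth and vanishes near the punctures.

**Global solution.** Let $\sigma_I$ be a smooth function on $\Sigma'$ that equals $1$ near $A_I^+$ and is supported in a thin collar of $A_I^+$. Call $G$ *admissible* if

$$
G=e^{-\sum_I\chi_I\sigma_I}\,e^{f}, \tag{2.7}
$$

with constant $\chi_I$ and with $f$ smooth on $\Sigma$ and holomorphic near the punctures. Then $G_-=h_IG_+$ with $h_I=e^{\chi_I}$, and $\theta=G^{-1}dG$ is smooth on $\Sigma$.

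At order $\lambda^n$, the equation $G^{-1}\bar\partial G=\mathcal A_\epsilon$ equates $\bar\partial f^{(n)}-\sum_I\chi_I^{(n)}\bar\partial\sigma_I$ with a known smooth form. For holomorphic $\omega$ we have $\int\omega\wedge\bar\partial\sigma_I=-\oint_{A_I}\omega$. The $\bar\partial\sigma_I$ therefore form a basis of $H^{0,1}(\Sigma)$. So there is an admissible solution $G_\epsilon$, unique up to a constant left factor.

In $D_j$ we have $G_\epsilon=U_jG_{j,\epsilon}$ with $U_j$ holomorphic. Replacing $G_{j,\epsilon}$ by $G_j$ gives a solution of the Riemann–Hilbert problem

$$
G^{-1}\bar\partial G=\bar{\mathcal A},\qquad G_-=e^{\chi_I}G_+\ \text{ on }A_I,\qquad G=U_jG_j\ \text{ with }U_j\text{ holomorphic in }D_j. \tag{2.8}
$$

The replacement is reversible. Hence $U_j$ and $\chi_I$ do not depend on the cutoff.

**The WZW action with cuts.** For a variation of an admissible $G$, put $\xi=G^{-1}\delta G$, $\mathcal A=G^{-1}\bar\partial G$ and $\Delta\xi=\xi_--\xi_+$. Consider the one-form on the space of admissible functions

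$$
\varpi=\frac1{2\pi i}\int_{\Sigma'}\kappa(\partial\xi\wedge\mathcal A)+\frac1{2\pi i}\sum_I\oint_{A_I}\kappa(\Delta\xi,\theta). \tag{2.9}
$$

We claim that it is closed. For commuting variations we have $\delta_1\xi_2-\delta_2\xi_1=-[\xi_1,\xi_2]$ and $\delta\theta=D\xi$, where $D=d+[\theta,\cdot\,]$. In the exterior derivative of the area integral, the terms containing $\mathcal A$ cancel by invariance of $\kappa$. What remains is

$$
\int_{\Sigma'}\kappa(d\xi_2\wedge d\xi_1)=-\sum_I\oint_{A_I}\Delta\,\kappa(\xi_2,d\xi_1).
$$

The exterior derivative of the cycle integrals is

$$
\sum_I\oint_{A_I}\Delta\Big(2\kappa(\xi_2,d\xi_1)+\kappa(\xi_2,[\theta,\xi_1])\Big).
$$

The sum of the two is $\sum_I\oint\kappa(\Delta\xi_2,\delta_1\theta)$. This vanishes on integrating by parts, because $\delta_1\theta=D\xi_{1,+}$ and $D\Delta\xi_2=0$.

The parameters $(\chi_I,f)$ form a linear space, so $\varpi=\delta S[G]$ for a unique functional with $S[1]=0$. Integrating (2.9) by parts, and using $\Delta\xi=G_+^{-1}(h_I^{-1}\delta h_I)G_+$, we get

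$$
\delta S=-\frac1{2\pi i}\int_{\Sigma'}\kappa(\xi,d\mathcal A)+\frac1{2\pi i}\sum_I\oint_{A_I}\kappa\big(h_I^{-1}\delta h_I,\ \partial G_+G_+^{-1}\big). \tag{2.10}
$$

**The identity.** Apply (2.10) to $G_\epsilon$ with $\delta=\partial_\lambda$. Since $\bar{\mathcal A}$ is closed, the area integral is confined to the discs. There

$$
\xi=G_{j,\epsilon}^{-1}\,(U_j^{-1}\partial_\lambda U_j)\,G_{j,\epsilon}+G_{j,\epsilon}^{-1}\partial_\lambda G_{j,\epsilon}.
$$

For the first term we use $G_{j,\epsilon}\,(d\mathcal A_\epsilon)\,G_{j,\epsilon}^{-1}=-d(\partial G_{j,\epsilon}\,G_{j,\epsilon}^{-1})$. As $U_j$ is holomorphic, Stokes' theorem turns its contribution into

$$
\frac1{2\pi i}\oint_{\partial D_j}\kappa(U_j^{-1}\partial_\lambda U_j,\,b_j)\,\frac{dt}{t}=\kappa\big(b_j,\ U_j(0)^{-1}\partial_\lambda U_j(0)\big).
$$

The second term involves only the local solution. We cancel it with

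$$
c_j=\frac1{2\pi i}\int_0^\lambda d\lambda\int_{\epsilon/2\le|t_j|\le\epsilon}\kappa\big(G_{j,\epsilon}^{-1}\partial_\lambda G_{j,\epsilon},\ d\mathcal A_\epsilon\big). \tag{2.11}
$$

Thus $W=S[G_\epsilon]+\sum_jc_j$ vanishes at $\lambda=0$ and satisfies

$$
\partial_\lambda W=\sum_j\kappa\big(b_j,\,U_j(0)^{-1}\partial_\lambda U_j(0)\big)+\sum_I\frac1{2\pi i}\oint_{A_I}\kappa\big(h_I^{-1}\partial_\lambda h_I,\ \partial G_+G_+^{-1}\big). \tag{2.12}
$$

This is the non-abelian Riemann bilinear identity. It expresses a renormalized area integral through local terms and cycle terms, and it shows that $W$ is independent of the cutoff.

### 2.2 $J\bar J$-deformation as a Riemann–Hilbert dressing

We now take $\bar\kappa=0$, and first explain why $\bar J$ may be treated as classical.

Fix $X$, and choose $p\ge0$ so that the modes $\bar J_{i,n}$ with $n>p$ annihilate every $\mathcal O_j$. These modes commute with all other current modes. Consequently, a correlator of $X$ with any number of currents has poles of order at most $p+1$ in each $\bar J$, located only at the $w_j$. Let $\mathcal V$ be the finite-dimensional space of $r$-tuples of forms with such poles. A correlator with $n$ right currents lies in $\mathrm{Sym}^n\mathcal V$.

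Hence $\langle P(\bar J)\,X\rangle_0$ is defined for every polynomial $P$ on $\mathcal V$, and it obeys the Ward identities of $J$. At each order in $\lambda$, all quantities of Section 2.1 are polynomials on $\mathcal V$. We may therefore apply that section to

$$
\bar{\mathcal A}=\lambda\sum_ix_i\bar J_i,\qquad a_n=\lambda\sum_ix_i\bar J_{i,n}.
$$

**Removing a smooth background.** For a smooth $\mathfrak g$-valued $(0,1)$-form $\mathcal A=\mathcal A^ae_a$ that vanishes near the punctures, define

$$
J[\mathcal A]=\frac1{2\pi i}\int_\Sigma J(e_a)\wedge\mathcal A^a. \tag{2.13}
$$

Formally, $e^{-\delta S}=e^{J[\bar{\mathcal A}]}$. Powers of $J[\mathcal A]$ have holomorphic poles at coincident points, which we integrate by principal values. We use the following result of Li and Zhou [16, Section 2]. For a top form on $\Sigma^n$ that is smooth apart from holomorphic poles along the diagonals, the iterated principal value exists. It depends neither on the order of integration nor on the holomorphic coordinates used. Thus collisions of the perturbing operators require no counterterm and introduce no scale.

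Let $\xi$ be smooth and holomorphic near the punctures. In $\langle J[\bar\partial\xi]\,e^{J[\mathcal A]}X\rangle_0$, integrate first over the position of the current in $J[\bar\partial\xi]$. Stokes' theorem gives residues at the other currents, fixed by (2.1), and residues at the punctures:

$$
\Big\langle J\big[\bar\partial\xi+[\mathcal A,\xi]\big]\,e^{J[\mathcal A]}X\Big\rangle_0=\Big\langle e^{J[\mathcal A]}\Big(\frac1{2\pi i}\int\kappa(\partial\xi\wedge\mathcal A)+\sum_j\xi^{(j)}\Big)X\Big\rangle_0 . \tag{2.14}
$$

Here $\xi^{(j)}$ is the Taylor series of $\xi$ at $w_j$, acting on $\mathcal O_j$. We claim that every admissible $G$ satisfies

$$
\Big\langle e^{J[G^{-1}\bar\partial G]}X\Big\rangle_0=e^{S[G]}\Big\langle\prod_Ie^{Q_I(\chi_I)}\prod_j(G\,\mathcal O_j)\Big\rangle_0 . \tag{2.15}
$$

To prove it, we connect $1$ to $G$ in two steps.

First take $G_s=e^{-s\sum\chi_I\sigma_I}$ for $0\le s\le1$. On the $I$-th collar only the current $J(\chi_I)$ occurs. Its OPE with itself has no simple pole, so the contour of $Q_I(\chi_I)$ moves freely through the collar. Repeating the derivation of (2.14) on $\Sigma'$, with $\xi=-\sum\chi_I\sigma_I$, produces the additional boundary term $\sum_IQ_I(\chi_I)$. Since $\theta=0$ on the cuts, the $s$-derivative of the left side of (2.15) is the insertion of $\partial_sS+\sum_IQ_I(\chi_I)$. Integration proves (2.15) for $f=0$.

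Next take $G_s=e^{-\sum\chi_I\sigma_I}e^{sf}$. Now $\xi=f$ has no jump, and $\mathcal A_s=G_s^{-1}\bar\partial G_s$ obeys $\partial_s\mathcal A_s=\bar\partial f+[\mathcal A_s,f]$. By (2.9) and (2.14), the quantity

$$
e^{-S[G_s]}\Big\langle e^{J[\mathcal A_s]}\prod_j(e^{-sf}\mathcal O_j)\Big\rangle_0
$$

is independent of $s$. Comparing $s=0$ with $s=1$, and replacing $\mathcal O_j$ by $e^f\mathcal O_j$, gives (2.15).

**The renormalized correlators.** The bare perturbation series inserts $e^{J[\rho_\epsilon\bar{\mathcal A}]}$. We renormalize it by setting

$$
\langle X\rangle_\lambda:=\Big\langle\exp\Big(J[\rho_\epsilon\bar{\mathcal A}]+J[\mathcal A_\epsilon-\rho_\epsilon\bar{\mathcal A}]+\sum_jc_j\Big)X\Big\rangle_0 . \tag{2.16}
$$

The two counterterms are built from currents within distance $\epsilon$ of a single puncture. They depend neither on $\Sigma$ nor on the other insertions, so they renormalize the operators and leave the action unchanged. At first order, and for a sharp cutoff, they reduce to the familiar subtraction

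$$
-J_0(a_0)\log\epsilon^2+\sum_{n\ne0}\frac{\epsilon^{-2n}}{n}J_n(a_n).
$$

The exponent in (2.16) equals $J[\mathcal A_\epsilon]+\sum_jc_j$, and $G_\epsilon=U_j$ near $w_j$. Combining (2.15) with (2.12), we conclude that **(2.16) is independent of the cutoff to all orders and equals**

$$
\boxed{\ \langle X\rangle_\lambda=\Big\langle e^{W}\prod_Ie^{Q_I(\chi_I)}\prod_jU_j\mathcal O_j\Big\rangle_0\ } \tag{2.17}
$$

Here $(U_j,\chi_I)$ is any solution of (2.8), and $W$ is given by (2.12). At each order, the right side is a finite sum of undeformed correlators with modes and charges inserted.

**Conformal covariance.** No metric enters (2.16), but the local coordinates do. Let $\tilde t$ be another coordinate at $w_j$, with local solution $\tilde G_j$ and exponent $\tilde b$. Then $m=\tilde G_jG_j^{-1}$ is holomorphic on the punctured disc, and

$$
\partial m\,m^{-1}=\tilde b\,\frac{d\tilde t}{\tilde t}-m\,b\,m^{-1}\frac{dt}{t}.
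$$

Suppose $m$ is regular at $t=0$ below order $\lambda^n$. Then $d(\log m)^{(n)}$ has at most a simple pole. Its residue vanishes because $\log m$ is single-valued. By induction $m$ is regular, and taking the residue gives $\tilde b=m(0)\,b\,m(0)^{-1}$.

We now have $\tilde U_j=U_jm^{-1}$, and (2.12) gives $\tilde W=W+\gamma$. If $R$ implements the coordinate change in the undeformed theory, the deformed theory implements it by

$$
R_\lambda=e^{\gamma}\,m^{-1}R,\qquad \gamma=-\int_0^\lambda d\lambda\ \kappa\big(b,\,m(0)^{-1}\partial_\lambda m(0)\big). \tag{2.18}
$$

At each order, $\gamma$ and the Taylor coefficients of $m$ are polynomials in the modes $\bar J_{i,n}$ at $w_j$. So $R_\lambda$ is a linear operator on the state space, independent of $\Sigma$ and of the other insertions. The coupling is not renormalized and all correlators are conformally covariant. In this sense the deformation is exactly marginal to all orders, even when $[x_i,x_{i'}]\ne0$.

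Finally, let $\mathcal O$ be a holomorphic field annihilated by all $\bar J_{i,n\ge0}$ and all $J_0(x_i)$. Inserting it at $w$ creates no pole of $\bar{\mathcal A}$, so $G$ and $W$ do not change. Locally $G=F(z)\bar F(\bar z)$, with $\bar F$ in the subgroup generated by the $x_i$. The dressing of $\mathcal O$ is $F(w+t)\bar F(\bar w)$, and its second factor acts trivially. Hence all such fields, including the stress tensor, remain holomorphic.

### 2.3 Adding self-interactions

Now let $\mathfrak g$ be abelian and $\bar\kappa$ arbitrary. Write $J_i=J(x_i)$, and regard $\kappa$ and $\bar\kappa$ as $r\times r$ matrices. As in [5], we define the deformation by a flow:

$$
\partial_\lambda\langle X\rangle_\lambda=\mathrm{f.p.}\ \frac1{2\pi i}\int_{|t_j|>\epsilon}\sum_i\big\langle(J_i\wedge\bar J_i)\,X\big\rangle_\lambda . \tag{2.19}
$$

Operators are labelled by undeformed states, and $J_i\bar J_i$ stands for $J_{i,-1}\bar J_{i,-1}|0\rangle$. The finite part drops powers of $\epsilon$ and $\log\epsilon$, as in the minimal subtraction of [17]. Equation (2.19) determines each order from the previous one, so it has at most one solution. We now construct it.

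For meromorphic $\omega$ and anti-meromorphic $\bar\nu$, put $(\omega,\bar\nu)=\mathrm{f.p.}\,\frac1{2\pi i}\int\omega\wedge\bar\nu$. Let $\bar\nu^\vee$ be the meromorphic form with at most simple poles such that $\bar\nu^\vee+\bar\nu$ has no periods around the punctures or the $A$-cycles. Define $\omega^\vee$ in the conjugate way.

The primitive $f$ of $\bar\nu^\vee+\bar\nu$ has constant jumps $\chi_I=f_--f_+$. Near $w_j$ it takes the form $u_j(t)+\beta_j\log|t|^2+\bar\phi_j(\bar t)$, with $u_j$ holomorphic and $\bar\phi_j$ without constant term. Apply Stokes' theorem to $\omega\wedge\bar\nu=-d(f\omega)$. On the small circles, the last two terms of $f$ give only $\log\epsilon$ and non-zero powers of $\epsilon$. Therefore

$$
(\omega,\bar\nu)=\sum_j\mathrm{Res}_{w_j}(u_j\,\omega)+\sum_I\frac{\chi_I}{2\pi i}\oint_{A_I}\omega . \tag{2.20}
$$

Let $B_w$ have the single pole $dt/t^2$ at a further point $w$, and vanishing $A$-periods. Equation (2.20) and its conjugate give

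$$
(B_w,\bar\nu)=\bar\nu^\vee(w),\qquad(\omega,\bar B_w)=\omega^\vee(\bar w),\qquad(B_w,\bar B_w)=0. \tag{2.21}
$$

The last equation holds because $\bar B_w^\vee=0$.

Inside correlators, the modes $J_{i,n\ge0}$ at the punctures, the charges $Q_{i,I}$ and their right-moving partners all commute. Let $\mathsf J_i$ be the operator-valued meromorphic form with these polar coefficients and with $A$-periods $2\pi iQ_{i,I}$. Define $\bar{\mathsf J}_i$ likewise. A meromorphic form is fixed by its poles and $A$-periods. So one insertion of $J_i$ may be replaced by $\mathsf J_i$, even in the presence of a polynomial in the commuting operators.

Evolve these forms by

$$
\partial_s\mathsf J^s=\kappa\,(\bar{\mathsf J}^s)^\vee,\qquad\partial_s\bar{\mathsf J}^s=\bar\kappa\,(\mathsf J^s)^\vee,\qquad(\mathsf J^0,\bar{\mathsf J}^0)=(\mathsf J,\bar{\mathsf J}). \tag{2.22}
$$

The higher poles stay fixed. Each pair $(J_0^s,\bar J_0^s)$ or $(Q_I^s,\bar Q_I^s)$ is obtained from its initial value by the matrix $\exp s\left(\begin{smallmatrix}0&\kappa\\ \bar\kappa&0\end{smallmatrix}\right)$. **The solution of (2.19) is**

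$$
\boxed{\ \langle X\rangle_\lambda=\langle e^{E}X\rangle_0,\qquad E=\int_0^\lambda ds\sum_i(\mathsf J_i^s,\bar{\mathsf J}_i^s)\ } \tag{2.23}
$$

To verify this, apply (2.23) with one more puncture $w$, carrying $J_{i,-1}\bar J_{i,-1}|0\rangle$. Among the non-negative modes at $w$, only $J_1$ and $\bar J_1$ act non-trivially. So $\mathsf J^s$ gains the term $B_wJ_1$, and $\bar{\mathsf J}^s$ gains $\bar B_w\bar J_1$. By (2.21), the exponent gains

$$
\int_0^\lambda ds\ \Big(J_1\cdot(\bar{\mathsf J}^s)^\vee(w)+\bar J_1\cdot(\mathsf J^s)^\vee(\bar w)\Big).
$$

By (2.22), its exponential shifts $J_{i,-1}$ by $(\mathsf J_i^\lambda-\mathsf J_i)(w)$, and similarly for $\bar J_{i,-1}$. Replacing the remaining currents by $\mathsf J_i$ and $\bar{\mathsf J}_i$, we find

$$
\langle(J_i\wedge\bar J_i)\,X\rangle_\lambda=\big\langle e^E\,(\mathsf J_i^\lambda\wedge\bar{\mathsf J}_i^\lambda)\,X\big\rangle_0 .
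$$

Summed over $i$, the finite part of its integral is $\langle e^E(\partial_\lambda E)X\rangle_0$. This proves (2.19).

The same computation with several separated currents shifts each one by $\mathsf J^\lambda-\mathsf J$ or $\bar{\mathsf J}^\lambda-\bar{\mathsf J}$. The levels are therefore constant along the flow, and the deformed charges are $Q_I^\lambda$ and $\bar Q_I^\lambda$.

For $\bar\kappa=0$ we have $E=\lambda\sum_i(\mathsf J_i,\bar{\mathsf J}_i)+\frac{\lambda^2}2\sum_{i,i'}\kappa_{ii'}(\bar{\mathsf J}_i^\vee,\bar{\mathsf J}_{i'})$. By (2.20), the first term is the dressing in (2.17) and the second is $W$. The two constructions thus agree where both apply.

## 3 Partition functions and spectrum

### 3.1 Partition functions

**Torus.** Take $\bar\kappa=0$ and no insertions. Then $\bar{\mathcal A}=-2\pi i\,y\,d\bar z$ with $y=\lambda\sum_ix_i\bar Q_i$, and (2.8) is solved by $G=e^{2\pi iy(z-\bar z)}$. This gives $\chi=-4\pi\tau_2y$ and $W=-2\pi\tau_2\kappa(y,y)$. Hence, with $q=e^{2\pi i\tau}$,

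$$
Z_\lambda=\mathrm{Tr}\ q^{L_0-c/24}\,\bar q^{\bar L_0-\bar c/24}\exp\Big(-4\pi\tau_2\big[J_0(a_0)+\tfrac12\kappa(a_0,a_0)\big]\Big). \tag{3.1}
$$

**Higher genus.** Let $\omega_I$ be the normalized holomorphic forms, and let $M$ be the imaginary part of the period matrix. Now $\bar{\mathcal A}=-2\pi i\,y_I\bar\omega_I$ with $y_I=\lambda\sum_ix_i\bar Q_{i,I}$, and

$$
Z_\lambda=\Big\langle e^{W(y)}\prod_Ie^{Q_I(\chi_I(y))}\Big\rangle_0,\qquad
\chi_I=-4\pi M_{IK}y_K+\cdots,\qquad W=-2\pi M_{IK}\kappa(y_I,y_K)+\cdots . \tag{3.2}
$$

The omitted terms contain commutators of the $y_I$ and are fixed recursively by (2.8) and (2.12). For abelian $\mathfrak g$ with $\kappa=0$, this is the heat kernel of [5]. The definition (2.16) makes no reference to a homology basis. So (3.2) is modular invariant whenever the undeformed theory is.

**Self-interactions.** Without insertions, the exponent in (2.23) is $E=-4\pi\int_0^\lambda ds\,Q^s\!\cdot M\bar Q^s$. With chemical potentials $\mu,\bar\mu$ we obtain $Z_\lambda=\langle e^{E+\mu\cdot Q^\lambda+\bar\mu\cdot\bar Q^\lambda}\rangle_0$. Differentiation gives

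$$
\partial_\lambda Z_\lambda=\big(-4\pi\,\partial_\mu\!\cdot M\partial_{\bar\mu}+\mu\cdot\kappa\,\partial_{\bar\mu}+\bar\mu\cdot\bar\kappa\,\partial_\mu\big)Z_\lambda . \tag{3.3}
$$

For $r=1$ and $\lambda=-\pi\lambda_{\rm there}$, this is the flow equation of [5].

### 3.2 Deformed spectrum

For the rescaling $\tilde t=t/v$ we have $R=v^{L_0}\bar v^{\bar L_0}$ and $m=|v|^{-2b}$. Equation (2.18) gives $\gamma=\frac12\kappa(b,b)\log|v|^2$. Therefore, for $\bar\kappa=0$,

$$
L_0^\lambda-L_0=\bar L_0^\lambda-\bar L_0=J_0(b)+\tfrac12\kappa(b,b), \tag{3.4}
$$

where $b$ is the operator determined by (2.4). This is the standard shift for a module twisted by $e^{2\pi ib}$ [18]. It agrees with the proposal in [5] that dressed operators are endpoints of defects, and it identifies the defect parameter in the non-abelian case.

Equation (3.4) is an operator identity, so it includes all mixing. Every monomial of $b-a_0$ contains a positive mode of $\bar J$. If $\bar L_0$ is bounded below in each charge sector, we can filter the states by the number of positive modes needed to annihilate them. The term $b-a_0$ strictly lowers this filtration. So $a_0$ determines the eigenvalues, in agreement with (3.1), while $b-a_0$ can create Jordan blocks that the partition function does not detect.

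In the abelian case, a change of $t_j$ shifts $u_j$ in (2.20) by an expression linear in the polar coefficients of $\bar\nu$ at $w_j$. It again acts by a local operator. A rescaling shifts $u_j$ by $\beta_j\log|v|^2$, which yields

$$
L_0^\lambda-L_0=\bar L_0^\lambda-\bar L_0=\int_0^\lambda ds\sum_iJ^s_{i,0}\,\bar J^s_{i,0}. \tag{3.5}
$$

This proves the flow of weights in [5] without a non-degeneracy assumption.

## 4 Examples

### 4.1 Primaries on the sphere

Take $\bar\kappa=0$. Let the $\mathcal O_j$ be annihilated by all positive current modes, lie in finite-dimensional representations of $\mathfrak g$, and have charges $\bar q_{j,i}$ under $\bar J_{i,0}$. Then

$$
\bar{\mathcal A}=\sum_j\frac{b_j\,d\bar z}{\bar z-\bar w_j},\qquad b_j=\lambda\sum_i\bar q_{j,i}\,x_i,\qquad\sum_jb_j=0,
$$

is an ordinary connection, and

$$
\langle X\rangle_\lambda=e^W\Big\langle\prod_jU_j(0)\,\mathcal O_j\Big\rangle_0 . \tag{4.1}
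$$

Up to conventions, $G$ is Brown's generating series of single-valued hyperlogarithms [19]. For three points, the ratios of the $U_j(0)$ are therefore Deligne's associator [20].

The series (4.1) has a positive radius of convergence. To see this, write $G=F(z)\bar F(\bar z)$ with $F=\bar F=1$ at a base point. By (2.8),

$$
dF\,F^{-1}=\sum_j\frac{b_j'\,dz}{z-w_j},\qquad b'_j=U_j(0)\,b_j\,U_j(0)^{-1},\qquad\sum_jb'_j=0 .
$$

Around $w_j$ the two factors have monodromies $F\to FM_j(b')$ and $\bar F\to\bar M_j(b)\bar F$. Single-valuedness requires $M_j(b')\bar M_j(b)=1$ for $j<N$. These equations are analytic, and $\log M_j=2\pi i\,b_j'+O(b'^2)$. By the implicit function theorem, the formal solution $b'(\lambda)$ converges. The Frobenius solutions $G_j$ are also analytic for small $\lambda$. Hence so are $U_j=GG_j^{-1}$ and $W$.

### 4.2 Non-commuting null Wilson lines

Consider the $SU(2)_k$ WZW model, with $\kappa(x,y)=k\,\mathrm{tr}(xy)$, together with four free bosons $X_i^\pm$, $i=1,2$, of signature $(2,2)$. Put $\bar J_i=i\bar\partial X_i^+$ and $\bar K_i=i\bar\partial X_i^-$, normalized so that $\bar J_i\bar K_{i'}\sim\delta_{ii'}/\bar z^2$. Let $x_1,x_2$ be the first two Pauli matrices. The deformation describes constant non-commuting gauge fields along two null directions. It violates the abelian criterion of [1].

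**Spectrum.** For a primary with charges $\bar q\in\mathbb R^2$, the matrix $b$ has eigenvalues $\pm\theta$, with $\theta=\lambda|\bar q|$. On a multiplet of spin $s$, equation (3.4) gives

$$
h-h_0=\bar h-\bar h_0=2m\theta+k\theta^2,\qquad m=-s,\dots,s. \tag{4.2}
$$

The dependence on the charges is non-polynomial, unlike in any abelian deformation.

The theory is also logarithmic. On the state $J_{-1}(y)\bar K_{i',-1}|0\rangle$, the only monomials of $b$ that act are $\bar J_{i,-1}\bar J_{i',1}$. So (2.5) is exact on this state, and

$$
(L_0^\lambda-1)\,J(y)\bar K_{i'}=\lambda^2\sum_iJ\big([[x_i,x_{i'}],y]\big)\bar J_i,\qquad(L_0^\lambda-1)\,J(y)\bar J_i=0 . \tag{4.3}
$$

**Three-point functions.** Place three primaries at $0,1,\infty$, with coordinates $z$, $1-z$, $1/z$. Let $\pm\theta_j$ be the eigenvalues of $b_j$. Each order in $\lambda$ is polynomial in the $b_j$, so we may take them generic. We can then choose a basis in which they are symmetric matrices.

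Let $F_j=(1+O(t_j))\,t_j^{b_j}$ be the local solutions of $F'=\big(\frac{b_1}{z}+\frac{b_2}{z-1}\big)F$, and write $F_1=F_2K$. We try

$$
G=F_1(z)\,V_1\,F_1(\bar z)^T,\qquad V_1=\exp(\varphi_1b_1/\theta_1).
$$

This solves the differential equation in (2.8) and is single-valued near $0$. It is single-valued near $1$ if $V_2=KV_1K^T$ commutes with $b_2$.

Let $|\alpha\rangle$ and $|\beta\rangle$ be orthonormal eigenvectors of $b_1$ and $b_2$, with $\alpha=\pm\theta_1$ and $\beta=\pm\theta_2$. The function $\langle\beta|F_1|\alpha\rangle$ solves Riemann's equation with exponents $\pm\alpha$ at $0$, $\beta$ and $1-\beta$ at $1$, and $\pm\theta_3$ at $\infty$. It therefore equals

$$
\langle\beta|\alpha\rangle\,z^\alpha(1-z)^\beta\,{}_2F_1(\alpha+\beta+\theta_3,\ \alpha+\beta-\theta_3;\ 1+2\alpha;\ z).
$$

Gauss's formula at $z=1$ gives

$$
\langle\beta|K|\alpha\rangle=\langle\beta|\alpha\rangle\,N(\alpha,\beta),\qquad N(\alpha,\beta)=\frac{\Gamma(1+2\alpha)\,\Gamma(1-2\beta)}{\prod_\pm\Gamma(1+\alpha-\beta\pm\theta_3)} .
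$$

Since $\sum_\alpha\langle\theta_2|\alpha\rangle\langle-\theta_2|\alpha\rangle=0$, the off-diagonal entry of $V_2$ vanishes exactly when

$$
e^{\varphi_1}N(\theta_1,\theta_2)N(\theta_1,-\theta_2)=e^{-\varphi_1}N(-\theta_1,\theta_2)N(-\theta_1,-\theta_2).
$$

With $\ell(x)=\log\frac{\Gamma(1+x)}{\Gamma(1-x)}$, the solution that vanishes at $\lambda=0$ is

$$
\varphi_1=\frac12\sum_{\pm,\pm}\ell(\theta_1\pm\theta_2\pm\theta_3)-\ell(2\theta_1). \tag{4.4}
$$

Now $G$ is single-valued everywhere. Near each puncture it equals $F_j(z)V_jF_j(\bar z)^T$, where $V_j$ commutes with $b_j$ and has unit determinant. Thus $G$ solves (2.8) with $U_j(0)=V_j=\exp(\varphi_jb_j/\theta_j)$. Repeating the argument at the other punctures gives $\varphi_2$ and $\varphi_3$ by permuting the indices in (4.4).

The matrices $b_j/\theta_j$ do not depend on $\lambda$, so (2.12) reads $\partial_\lambda W=2k\sum_j\theta_j\partial_\lambda\varphi_j$. Using (4.4) and the oddness of $\ell$, we get

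$$
W=k\sum_{\pm,\pm}\Lambda(\theta_1\pm\theta_2\pm\theta_3)-k\sum_j\Lambda(2\theta_j),\qquad\Lambda(x)=\int_0^xu\,\ell'(u)\,du .
$$

Let $\mathsf G(x)=G_{\rm B}(1+x)\,G_{\rm B}(1-x)$, where $G_{\rm B}$ is the Barnes function. Its logarithmic derivative gives $\Lambda(x)=\log\mathsf G(x)+x^2$. The quadratic terms cancel in $W$, and we arrive at

$$
\langle\mathcal O_1\mathcal O_2\mathcal O_3\rangle_\lambda=\left[\frac{\prod_{\pm,\pm}\mathsf G(\theta_1\pm\theta_2\pm\theta_3)}{\prod_j\mathsf G(2\theta_j)}\right]^k\Big\langle\prod_{j=1}^3e^{\varphi_jJ_0(b_j)/\theta_j}\,\mathcal O_j\Big\rangle_0 . \tag{4.5}
$$

The perturbation series converges to (4.5) when $|2\theta_j|<1$ and $|\theta_1\pm\theta_2\pm\theta_3|<1$. Up to normalization of the fields, the bracket is the structure constant of $c=1$ Liouville theory [21].

There are two checks. First, the lowest orders are

$$
\log\big(U_1(0)^{-1}U_2(0)\big)=-2\zeta(3)\,[b_1+b_2,[b_1,b_2]]+\cdots,\qquad W=3\zeta(3)\,\kappa([b_1,b_2],[b_1,b_2])+\cdots . \tag{4.6}
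$$

The first expression is the known leading term of Deligne's associator [20]. Both vanish for commuting $b_j$, as they should at these insertion points.

Second, let $\delta=1-\theta_1-\theta_2-\theta_3$ tend to zero with the $\theta_j$ otherwise generic. Then $e^{2\varphi_j}\propto\delta$, so the dressing of a spin-$s_j$ operator can diverge as $\delta^{-s_j}$. The prefactor vanishes as $\delta^k$. Thus (4.5) stays finite whenever $s_1+s_2+s_3\le k$. This is the $SU(2)_k$ fusion rule, which was not used in the derivation. The same link between regularity and fusion rules is known in Chern–Simons theory [22].

## 5 Conclusion

We have summed the renormalized perturbation theory of the deformation (1.1), for all local operators and at every genus, in two settings. Formula (2.17) holds for any left current algebra when the right currents have regular OPEs. Formula (2.23) holds for abelian currents with arbitrary levels. Together they supply the renormalization assumed in [5], include higher poles and operator mixing, and extend the dressing to non-abelian currents. The non-abelian theories have features absent from the abelian formulas: weights that are non-polynomial in the charges, Jordan blocks generated by commutators, and structure constants governed by Deligne's associator.

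Several questions remain. We have not proved convergence of (2.17) beyond Section 4, nor a sewing theorem for the deformed amplitudes. A Hermitian current of level zero vanishes in a unitary theory, so the non-abelian examples require an indefinite metric or complex couplings. Finally, when the currents on both sides are non-abelian, neither side is classical and the present method does not apply.
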